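# Exact relation between the spin susceptibilities of trapped and uniform unitary Fermi gases

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spin susceptibility of a unitary Fermi gas in an isotropic harmonic trap, using neither the local density approximation (LDA) nor an approximation for pairing fluctuations. We show that the distribution of atomic positions and spins at temperature $T$ is exactly that of an untrapped gas at $T^*=\Omega/\sinh(\Omega/T)$, multiplied by a Gaussian factor for each atom. Here $\Omega$ is the trap frequency. The trap can therefore be removed from spin-resolved snapshots by a known statistical weight, for any atom number $N$. The LDA relation between the trapped and uniform susceptibilities has an error of order $N^{-2/3}$. Provided that the normal phase has a finite correlation length, a local version of the weight reduces this error to $\exp(-{\rm const}\times N^{2/15})$ with bounded sampling overhead. The spin-gap temperature of the uniform gas then follows with the same accuracy from snapshots at one temperature.

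## 1 Introduction

A Feshbach resonance makes it possible to tune an ultracold Fermi gas from the weak-coupling BCS (Bardeen-Cooper-Schrieffer) regime to the BEC (Bose-Einstein condensation) of molecules [1,2]. At the unitarity limit between them, the $s$-wave scattering length $a_s$ diverges and the interaction has no length scale. The gas is then strongly correlated, but it also has a dynamical symmetry that constrains its behavior in an isotropic harmonic trap [3–6].

The spin susceptibility is a measurable probe of singlet pairing in this system [7–9]. Its maximum as a function of temperature defines the spin-gap temperature $T_{\rm s}$, whose value at unitarity is unsettled. The extended $T$-matrix approximation (ETMA) gives $T_{\rm s}\simeq0.37T_{\rm F}$ [10,11], where $T_{\rm F}$ is the Fermi temperature. Auxiliary-field Monte Carlo calculations find a downturn only below about $0.17T_{\rm F}$ [12].

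Tajima, Hanai, and Ohashi combined ETMA with the local density approximation (LDA), and pointed out that $T_{\rm s}$ can be read from the spatial profile of the susceptibility in a trap [11]. They later extended this mapping to finite $a_s$ [13]. Like the general scheme of Ho and Zhou for extracting bulk properties [14], it holds only within LDA. Going beyond LDA was left as an open problem in Ref. [11].

In this paper, we replace the LDA mapping at unitarity by an exact one, and use it to obtain the uniform susceptibility and $T_{\rm s}$ with an error smaller than any power of $1/N$. Several ingredients are known. The scaling transformation is the imaginary-time form of that in Refs. [3,4]. Werner and Castin used it to map trapped eigenstates onto *zero-energy* states in free space [5]. For an ideal gas, our factorization reduces to Mehler's formula, which underlies the Moshe-Neuberger-Shapiro ensemble [15]; see Ref. [16] for the Calogero-Sutherland model. Reweighting is a standard Monte Carlo technique [17]. To our knowledge, the exact correspondence between the trapped and uniform *thermal* ensembles of the unitary gas, and the resulting determination of $T_{\rm s}$, are new. We use units with $\hbar=k_{\rm B}=1$.

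## 2 Formulation

We consider fermions of mass $m$ and pseudospin $\sigma_i=\pm1$. In a sector with $\mathcal N$ atoms, we write $\mathbf R=(\mathbf r_1,\dots,\mathbf r_{\mathcal N})$ and

$$
H_{\rm trap}=H_\gamma+\frac{m\Omega^2}{2}R^2,\qquad R^2=\sum_i r_i^2 .\tag{1}
$$

The untrapped Hamiltonian $H_\gamma$ acts as $-\nabla_{\mathbf R}^2/(2m)$, with the Bethe-Peierls condition

$$
\psi=\left(\frac1{r_{ij}}-\gamma\right)A+O(r_{ij}),\qquad \gamma=a_s^{-1},\tag{2}
$$

for each pair of opposite spins. The limit $r_{ij}\to0$ is taken with the center of mass of the pair and all other positions fixed. As usual, there are no resonances of three or more atoms. This Hamiltonian is bounded below for all particle numbers, and is nonnegative for $\gamma\le0$ (Theorem 1.1 of Ref. [18]). The unitarity limit is $\gamma=0$.

We use the grand canonical ensemble with $\beta=1/T$, chemical potentials $\mu+\sigma h$, fugacity $z=e^{\beta\mu}$, and mean atom number $N$. The magnetization $M=\sum_i\sigma_i$ commutes with $H_{\rm trap}$. The local spin susceptibility is therefore

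$$
\chi(T,r)=\left.\frac{\partial\langle s(\mathbf r)\rangle}{\partial h}\right|_{h=0}=\beta\langle s(\mathbf r)M\rangle ,\tag{3}
$$

where $s(\mathbf r)=\sum_i\sigma_i\delta(\mathbf r-\mathbf r_i)$. Thus $\chi$ depends only on the equal-time distribution of positions and spins. We set $h=0$ from now on.

To find this distribution, put $x=\Omega/T$ and define

$$
\eta(\tau)=\frac{\cosh[\Omega(\tau-\beta/2)]}{\cosh(x/2)},\qquad g=\frac{\dot\eta}{\eta},\qquad \theta(\tau)=\int_0^\tau\frac{d\tau'}{\eta(\tau')^2}.\tag{4}
$$

These functions satisfy $\dot g+g^2=\Omega^2$, $\eta(0)=1$, and $g(\beta/2)=0$. They also give $g(0)=-\alpha/m$ and $\theta(\beta/2)=b/2$, where

$$
\alpha=m\Omega\tanh\frac x2,\qquad b=\frac{\sinh x}{\Omega}\equiv\frac1{T^*}.\tag{5}
$$

Given $\psi(\tau)=e^{-\tau H_{\rm trap}}\psi(0)$, we define $\phi$ by

$$
\psi(\mathbf R,\tau)=e^{-mgR^2/2}\,\eta^{-3\mathcal N/2}\,\phi(\mathbf R/\eta,\theta).\tag{6}
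$$

With $D=\mathbf R\cdot\nabla_{\mathbf R}+3\mathcal N/2$, direct differentiation gives

$$
e^{mgR^2/2}\left(\partial_\tau-\frac{\nabla_{\mathbf R}^2}{2m}+\frac{m\Omega^2R^2}{2}\right)e^{-mgR^2/2}
=\partial_\tau+gD-\frac{\nabla_{\mathbf R}^2}{2m}+\frac m2(\Omega^2-\dot g-g^2)R^2 .\tag{7}
$$

The last term vanishes. The term $gD$ cancels the derivative of the scale factor in $\eta^{-3\mathcal N/2}\phi(\mathbf R/\eta,\theta)$. The remaining two terms both carry a factor $\eta^{-2}$, so $\phi$ obeys the free equation $\partial_\theta\phi=\nabla^2\phi/(2m)$.

In the limit used in Eq. (2), $R^2$ equals a constant plus $r_{ij}^2/2$. The Gaussian factor therefore preserves the contact condition, while the dilation changes $\gamma$ into $\eta\gamma$. Hence

$$
-\partial_\theta\phi=H_{\eta\gamma}\,\phi,\qquad \phi(0)=e^{-\alpha R^2/2}\psi(0).\tag{8}
$$

For $0\le\tau\le\beta/2$ we have $g\le0$. In this interval $\phi$ is obtained from $\psi$ by a bounded multiplication and a unitary dilation, so it is square integrable. The square-integrable solution of Eq. (8) is unique, because $\partial_\theta\|\phi\|^2=-2\langle\phi|H_{\eta\gamma}|\phi\rangle\le{\rm const}\times\|\phi\|^2$.

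Let $U$ be the propagator of Eq. (8) from $\theta=0$ to $b/2$. At $\tau=\beta/2$ the Gaussian factor in Eq. (6) equals one, and so

$$
e^{-\beta H_{\rm trap}/2}=\mathcal S\,U\,e^{-\alpha R^2/2},\tag{9}
$$

where $\mathcal S$ is a unitary dilation. Multiplying Eq. (9) from the left by its adjoint removes $\mathcal S$:

$$
e^{-\beta H_{\rm trap}}=e^{-\alpha R^2/2}\,U^\dagger U\,e^{-\alpha R^2/2}.\tag{10}
$$

At unitarity, $\eta\gamma=0$ at all times and $U=e^{-bH_0/2}$, where $H_0\equiv H_{\gamma=0}$ is the fully interacting untrapped Hamiltonian. We obtain

$$
e^{-H_{\rm trap}/T}=e^{-\alpha R^2/2}\,e^{-H_0/T^*}\,e^{-\alpha R^2/2}.\tag{11}
$$

This holds for all $T$, $\Omega$, and particle numbers.

Equation (11) can be checked independently from the hyperspherical separability of Ref. [5]. There, the hyperangular functions do not depend on $\Omega$, and the hyperradial functions contain Laguerre polynomials $L_q^{(\zeta)}(m\Omega R^2)$. Summing over $q$ with the Hille-Hardy formula gives the radial kernel

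$$
(RR')^{1-3\mathcal N/2}\,\frac{m\Omega}{\sinh x}\,e^{-m\Omega(R^2+R'^2)\coth(x)/2}\,I_\zeta\!\left(\frac{m\Omega RR'}{\sinh x}\right),\tag{12}
$$

where $I_\zeta$ is a modified Bessel function. Since $m\Omega/\sinh x=m/b$ and $m\Omega\coth x=m/b+\alpha$, this is the untrapped kernel at inverse temperature $b$, multiplied by $e^{-\alpha(R^2+R'^2)/2}$.

## 3 Uniform spin susceptibility and spin-gap temperature from a trapped gas

We take $\gamma=0$ until the last part of this section. Let $\mathcal C=\{(\mathbf r_i,\sigma_i)\}$ be a configuration, or snapshot, of the gas. For a fugacity profile $f(\mathbf r)\ge0$, define the probability distribution

$$
P_f(\mathcal C)=\frac1{\Xi_f}\,\langle\mathcal C|e^{-H_0/T^*}|\mathcal C\rangle\prod_i f(\mathbf r_i),\tag{13}
$$

where $\Xi_f$ is the normalization. The matrix element is translation invariant. A constant $f$ describes the uniform gas at temperature $T^*$, whose thermal wavelength is $\lambda=\sqrt{2\pi b/m}$. The diagonal of Eq. (11) states that *the trapped gas has exactly the distribution $P_f$ with*

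$$
f(\mathbf r)=z\,e^{-\alpha r^2}.\tag{14}
$$

The interaction, the Fermi statistics, and all quantum effects of the trap are contained in Eqs. (13) and (14).

We first use this result to find the error of LDA. The relation used in Ref. [11] is

$$
\frac{\chi(T,r)}{\chi^0(n(r))}\simeq X\!\left(\frac{T}{T_{\rm F}(n(r))}\right).\tag{15}
$$

Here $n(r)$ is the density, $T_{\rm F}(n)=(3\pi^2n)^{2/3}/(2m)$, and $\chi^0(n)=3n/(2T_{\rm F})$. The universal function $X$ is the ratio $\chi_{\rm uni}/\chi^0$ of the uniform gas.

To second order in $f$, the connected densities of distinct pairs at $\mathbf r$ and $\mathbf r+\mathbf d$ are

$$
G_{\uparrow\uparrow}=-\frac{f(\mathbf r)f(\mathbf r+\mathbf d)}{\lambda^6}\,e^{-2\pi d^2/\lambda^2},\qquad G_{\uparrow\downarrow}=-\frac{\lambda^2}{\pi d^2}\,G_{\uparrow\uparrow}.\tag{16}
$$

The first is the exchange term. For the second, Eq. (2) changes the condition on the reduced $s$-wave function at $d=0$ from Dirichlet to Neumann. By the method of images, this adds $e^{-2\pi d^2/\lambda^2}/(2\sqrt2\pi\lambda d^2)$ to the relative propagator, and the center of mass supplies $2^{3/2}/\lambda^3$. As a check, $\int\!\!\int G_{\uparrow\downarrow}=z^2/[16\sinh^3(x/2)\cosh(x/2)]$, which reproduces the known trapped virial coefficient $\Delta b_2=1/[4\cosh(x/2)]$ [19].

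Equation (3) gives $T\chi=n+2\int d\mathbf d\,(G_{\uparrow\uparrow}-G_{\uparrow\downarrow})$. Using $n=2f/\lambda^3$ in the second term and performing the Gaussian integrals, we find

$$
\frac{T\chi}{n}=1-\frac{n\lambda^3}{2}\left[\frac{e^{y^2}}{(2\cosh x)^{3/2}}+\frac{2}{(2\cosh x)^{1/2}}\int_0^1 e^{y^2\xi^2}d\xi\right]+O(n^2),\tag{17}
$$

where $y^2=m\Omega r^2\tanh x\,\tanh^2(x/2)$. For small $x$ at fixed $V(r)/T$, with $V(r)=m\Omega^2r^2/2$ and $\lambda_T=\sqrt{2\pi/(mT)}$, this becomes

$$
\frac{T\chi}{n}=1-\frac{5n\lambda_T^3}{4\sqrt2}\left[1+\frac{7V(r)/T-3}{30}\,x^2+O(x^4)\right]+O(n^2).\tag{18}
$$

The $x^2$ term is not a function of $T/T_{\rm F}(n(r))$. Since $N\propto x^{-3}$ at fixed $z$, Eq. (15) is violated at order $N^{-2/3}$.

Equation (13) also shows how to remove this error. For any other profile $f'$, and any function $A$ of the configuration,

$$
\langle A\rangle_{f'}=\frac{\langle AW\rangle}{\langle W\rangle},\qquad W=\prod_i\frac{f'(\mathbf r_i)}{f(\mathbf r_i)},\tag{19}
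$$

where averages without a subscript are taken in the trapped gas. Choose $f'=z_0$ in a bounded region $\Lambda$ and $f'=0$ outside. Then $P_{f'}$ is the untrapped Gibbs state at $T^*$ and fugacity $z_0$, projected onto configurations inside $\Lambda$. Its susceptibility is exactly

$$
\chi_\Lambda(T^*,z_0)=\frac{\langle M^2W\rangle}{T^*|\Lambda|\,\langle W\rangle}.\tag{20}
$$

This identity has no trap correction. It holds for any $N$, $\Lambda$, and $z_0$, above or below the superfluid transition.

In a large cloud, Eq. (20) is impractical because snapshots with no atom outside $\Lambda$ are extremely rare. We therefore flatten the trap only locally. Choose a point $\mathbf r_0$, and divide space into cubes $\Delta_j$ ($j\in\mathbb Z^3$) of side $\lambda$, with $\Delta_0$ centered at $\mathbf r_0$. Let $|j|$ be the maximum norm, and let $B$ be the union of the cubes with $|j|\le L$. We set

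$$
z_0=ze^{-\alpha r_0^2},\quad v(\mathbf r)=\alpha(r^2-r_0^2),\quad \Phi_j=\sum_{\mathbf r_i\in\Delta_j}v(\mathbf r_i),\quad W=\exp\sum_{|j|\le L}\Phi_j .\tag{21}
$$

Since $f=z_0e^{-v}$, this weight makes the fugacity exactly $z_0$ throughout $B$ and leaves it unchanged outside.

Let $N_0,M_0$ and $N_B,M_B$ be the atom number and magnetization in $\Delta_0$ and in $B$. From the weighted snapshots we form

$$
\nu=\langle N_0\rangle_W,\quad c=\langle M_0;M_B\rangle_W,\quad \nu'=\langle N_0;N_B\rangle_W,\quad c'=\langle M_0;M_B;N_B\rangle_W ,\tag{22}
$$

where semicolons denote joint cumulants. Their *uniform values* are the same expressions in the uniform gas, with $B$ replaced by all space. These values are $\nu=n\lambda^3$ and $c=T^*\chi_{\rm uni}\lambda^3$, while $\nu'$ and $c'$ are the derivatives of $\nu$ and $c$ with respect to $\ln z_0$. They give

$$
\frac{T^*}{T_{\rm F}}=\frac{4\pi}{(3\pi^2\nu)^{2/3}},\qquad X=\frac{2T_{\rm F}}{3T^*}\,\frac c\nu .\tag{23}
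$$

Because $X\propto c\,\nu^{-1/3}$ and $T^*/T_{\rm F}\propto\nu^{-2/3}$, the slope of the universal function is

$$
\frac{d\ln X}{d\ln(T^*/T_{\rm F})}=\frac{1-Y}{2},\qquad Y=\frac{3\nu c'}{c\,\nu'} .\tag{24}
$$

The classical limit has $Y=3$, and the spin-gap regime is $Y<1$. The ratio $T_{\rm s}/T_{\rm F}$ is the value of $T^*/T_{\rm F}$ at which $Y$ crosses one. All quantities in Eqs. (23) and (24) are obtained by counting atoms in the same set of snapshots.

To bound the difference between Eq. (22) and the uniform values, we need one assumption. Fix $z$ below its critical value, fix $z_0\le z$, and define

$$
\epsilon=\sqrt\alpha\,\lambda=2\sqrt\pi\sinh\frac x2,\qquad w=\sqrt\alpha\,r_0=\sqrt{\ln(z/z_0)} .\tag{25}
$$

We take $\epsilon$ small and $1\le L\le\epsilon^{-2/5}$. Let $\langle\cdots\rangle_{t,u}$ refer to the profile that equals $z_0e^{-tv}$ in $B$ and $z_0e^{-uv}$ outside. The trapped gas is $(t,u)=(1,1)$, and the weighted gas is $(0,1)$. We need the two families $\{|t|\le1,\ u=1\}$ and $\{t=0,\ 0<u\le1\}$. For small $\epsilon$, all these profiles stay below the critical fugacity.

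*Assumption (finite correlation length).* There are constants $K,\kappa>0$, independent of $\epsilon$, $L$, $t$, and $u$, such that in these ensembles

$$
|\langle A_1;\dots;A_p\rangle_{t,u}|\le K\exp\left(-\kappa\max_{k,k'}|j_k-j_{k'}|\right),\qquad p\le6,\tag{26}
$$

for all $A_k=\sum_{\mathbf r_i\in\Delta_{j_k}}a_k(\mathbf r_i,\sigma_i)$ with $|a_k|\le1$. At $t=0$, these cumulants tend to those of the uniform gas as $u\to0$.

This is the usual description of a normal phase, with correlation length at most $\lambda/\kappa$. It does not require weak pairing fluctuations. Under this assumption, *each quantity $q$ in Eq. (22), and the weight $W$, satisfy*

$$
|q-q_{\rm uni}|\le C\,L^{10}e^{-\kappa L},\tag{27}
$$

$$
\ln\frac{\langle W^2\rangle}{\langle W\rangle^2}\le C\left(w^2\epsilon^2L^5+\epsilon^4L^7\right),\tag{28}
$$

where $C$ depends only on $K$, $\kappa$, and $w$.

To prove Eq. (27), note that $|\mathbf r-\mathbf r_0|\le3l\lambda$ in every cube with $|j|\le l$, for $l\ge1$. In these cubes,

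$$
|v|\le v_l\equiv9\epsilon^2l^2+6\epsilon wl .\tag{29}
$$

Each $q$ is a sum of at most $(2L+1)^6$ cumulants of order $p\le3$, with $A_1$ located in $\Delta_0$. Differentiating Eq. (13) gives

$$
\frac{d}{du}\langle A_1;\dots;A_p\rangle_{0,u}=-\sum_{|j|>L}\langle A_1;\dots;A_p;\Phi_j\rangle_{0,u}.\tag{30}
$$

There are $24l^2+2\le26l^2$ cubes with $|j|=l$, and each contributes at most $Kv_le^{-\kappa l}$. Integrating over $0<u\le1$, we find that $q$ changes by at most

$$
(2L+1)^6\,K\sum_{l>L}26\,l^2v_l\,e^{-\kappa l}\le{\rm const}\times L^{10}e^{-\kappa L}.\tag{31}
$$

It remains to extend the sums from $B$ to all space in the uniform gas, where Eq. (26) also holds by taking $u\to0$. At most $52l^2(2l+1)^3$ terms have their farthest cube at $|j|=l$, and each is bounded by $Ke^{-\kappa l}$. Their sum over $l>L$ is $O(L^5e^{-\kappa L})$. This proves Eq. (27).

To prove Eq. (28), let $F(t)=\ln\Xi_{t,1}$. Then $\langle W\rangle=e^{F(0)-F(1)}$ and $\langle W^2\rangle=e^{F(-1)-F(1)}$, so that

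$$
\ln\frac{\langle W^2\rangle}{\langle W\rangle^2}=F(1)+F(-1)-2F(0)=\int_{-1}^1(1-|t|)\,F''(t)\,dt .\tag{32}
$$

Equations (26) and (29) give

$$
F''(t)=\sum_{|j|,|j'|\le L}\langle\Phi_j;\Phi_{j'}\rangle_{t,1}\le K v_L^2\,(2L+1)^3\sum_{j\in\mathbb Z^3}e^{-\kappa|j|}.\tag{33}
$$

Since $v_L^2\le162\epsilon^4L^4+72\epsilon^2w^2L^2$, Eq. (28) follows.

The ratio in Eq. (28) measures the cost of reweighting. For any observable $A$,

$$
\frac{\langle W^2A^2\rangle}{\langle W\rangle^2}=\frac{\langle W^2\rangle}{\langle W\rangle^2}\,\langle A^2\rangle_{-1,1}.\tag{34}
$$

For the products of up to three counts needed in Eq. (22), Eq. (26) bounds the last factor by a polynomial in $L$.

We now take $L=\lfloor\epsilon^{-2/5}\rfloor$. The right-hand side of Eq. (28) stays bounded. Since $\epsilon\propto N^{-1/3}$ for a large cloud, Eq. (27) becomes

$$
|q-q_{\rm uni}|=O\!\left(\epsilon^{-4}e^{-\kappa\epsilon^{-2/5}}\right)=O\!\left(e^{-{\rm const}\times N^{2/15}}\right).\tag{35}
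$$

Equations (23) and (24) are smooth functions of the four quantities where $\nu,c,\nu'>0$, so the same bound applies to $X$, $T^*/T_{\rm F}$, and $Y$. Varying $r_0$ traces out $X$ at all scaled temperatures above that of the trap center. If this range contains $T_{\rm s}$, and the zero of $Y-1$ is simple, then $T_{\rm s}/T_{\rm F}$ is also determined with the error in Eq. (35). This replaces the $N^{-2/3}$ error of Eq. (15).

Finally, we comment on $\gamma\ne0$. Equation (10) remains exact, and $U^\dagger U$ remains translation invariant, so the same weight $W$ flattens the trap. The resulting gas has inverse temperature $b$ and an inverse scattering length $\eta\gamma$ that varies in imaginary time. Its average over $\theta$ is

$$
\bar\gamma=\frac\gamma b\int_0^\beta\frac{d\tau}{\eta(\tau)}=\gamma\,\frac{\arctan[\sinh(x/2)]}{\sinh(x/2)},\tag{36}
$$

and $|\eta\gamma-\bar\gamma|\le|\gamma|x^2/8$.

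To first order, this modulation changes the bulk grand potential in proportion to $\int_0^b d\theta\,(\eta\gamma-\bar\gamma)$ times the equilibrium contact [20]. The integral vanishes. This is true for every $\mu$ and $h$, so the density and susceptibility have no first-order correction either. The weighted snapshots thus give $\chi_{\rm uni}$ at $T^*$ and $\bar\gamma$ with an error $O(x^4)=O(N^{-4/3})$, at fixed $\gamma\lambda$. This last statement is perturbative. Besides a finite correlation length, it requires a finite second-order response to the modulation.

## 4 Summary

We have obtained an exact relation between the thermal states of trapped and uniform unitary Fermi gases. The trap changes the temperature to $T^*=\Omega/\sinh(\Omega/T)$ and attaches a Gaussian weight to each atom. This gives the local spin susceptibility beyond LDA in closed form at second virial order. It also allows the trap to be removed exactly from spin-resolved snapshots. In a normal phase with a finite correlation length, local reweighting gives the uniform susceptibility and the spin-gap temperature with an error $\exp(-{\rm const}\times N^{2/15})$, compared with $N^{-2/3}$ in LDA.

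Equations (10), (11), and (19) hold in any phase. The bounds (27), (28), and (35) rely on the clustering assumption (26), which we have not derived from the Hamiltonian. We have not calculated the value of $T_{\rm s}$, and anisotropic traps remain to be treated. An experiment would require three-dimensional, spin-resolved positions. Spherical unitary gases [21] and atom-resolved imaging of two-dimensional continuum Fermi gases [22,23] are both available, and the method applies directly to path-integral Monte Carlo samples. It should be most useful for small clouds, where LDA is least reliable.
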